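\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\qedef}{\hfill$\diamondsuit$}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Lx}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\chisum}{\sum_{\chi\ne\chi_0}}

\begin{document}

\title[Lead changes in the Shanks--R\'enyi prime number race]{Lead changes in the Shanks--R\'enyi prime number race: A square-root lower bound}
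\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The difference $\pi(t;q,a)-\pi(t;q,b)$ is expected to change sign about as often as a random walk with the same number of steps, which means roughly $\sqrt{x/\phi(q)}$ times for $t\le x$. The known lower bounds are at most logarithmic in~$x$. We prove the random-walk lower bound, up to a power of $\log x$, on average over the residue classes $a$ and~$b$. The bound holds unconditionally for almost all primes $q$ when $q^{1+\ep}\le x\le q^2$, and under the Generalized Riemann Hypothesis (GRH) it holds for every large $q$ when $q^{1+\ep}\le x\le q^{3-\ep}$. In particular, there are unconditionally two-way races, with modulus growing with $x$, whose lead changes at least $x^{1/4-o(1)}$ times before~$x$. For races between two teams of residue classes, we obtain under GRH an average of at least $x^{1/2-o(1)}$ lead changes with a modulus as small as $(\log x)^3$. Finally, we show under GRH that there are fixed weighted races, already modulo~$5$, with at least $x^{1/2-o(1)}$ lead changes for arbitrarily large~$x$. None of these results requires the linear independence of zeros of $L$-functions.
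\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}

Let $\pi(x;q,a)$ count the primes $p\le x$ with $p\equiv a\pmod q$. Two basic questions can be asked about the race between reduced residue classes $a$ and $b$: how much of the time is each class ahead, and how often does the lead change hands? The first question is well understood under the Generalized Riemann Hypothesis (GRH) together with the hypothesis (LI) that the nonnegative ordinates of the zeros of the relevant Dirichlet $L$-functions satisfy no rational linear relation. On these assumptions Rubinstein and Sarnak~\cite{RS} showed that $a$ leads $b$ with a well-defined logarithmic density, and Fiorilli and Martin~\cite{FM} expanded that density in an asymptotic series for large~$q$.

The second question is one of the problems with which Knapowski and Tur\'an~\cite{KT} began their work on comparative prime number theory (see~\cite[Section~1]{MS}), and far less is known about it. A simple random walk with $n$ steps changes sign on the order of $\sqrt n$ times~\cite[Chapter~III]{feller}. One therefore expects $\sqrt{x/\phi(q)}$ lead changes up to $x$, apart from powers of $\log x$. The proved lower bounds, however, are all at most logarithmic, to our knowledge. For example, Schlage-Puchta~\cite{SP} obtained $\gg_q\log x$ lead changes between the class~$1$ and its competitors under GRH. For the related function $\psi(x)-x$, work going back to Ingham and P\'olya has led to the bound $(\gamma_1/\pi+1/60+o(1))\log x$ of Grze\'skowiak, Kaczorowski, Pa\'nkowski, and Radziejewski~\cite{GKPR}, where $\gamma_1=14.13\ldots$. These arguments follow the slow oscillations produced by low zeros. They do not see the many small sign changes that should accompany each large one, and Martin~\cite[Problem~17]{list} has asked for methods that go further.

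In this paper we reach the square-root order of magnitude by studying many races at once. Our first theorem, proved in Section~\ref{GRH section}, concerns the average two-way race to a given modulus. Sums over $a$ and $b$ always run over reduced residue classes modulo~$q$.

\begin{theorem}
\label{GRH theorem}
Assume GRH. Let $W(x;q,a,b)$ be the number of lead changes, as in Definition~\ref{W def}. If $q$ is sufficiently large and $q(\log q)^9\le x\le q^3/(\log q)^{23}$, then
\begin{equation}
\label{main bound}
\frac1{\phi(q)^2}\sum_{a,b}W(x;q,a,b)\gg\frac1{(\log x)^{14}}\sqrt{\frac x{\phi(q)}}.
\end{equation}
More generally, the same lower bound holds for the average over $a,b\in S$, where $S$ is any set of at least $\phi(q)/\sqrt{\log q}$ reduced residue classes. The implied constant is absolute.
\end{theorem}

We count a change of lead only when one class passes from being strictly behind to being strictly ahead.

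\begin{definition}
\label{W def}
The \emph{number of sign changes up to $x$} of a real function $D$ is the largest $m$ for which there are points $1\le t_0<\dots<t_m\le x$ with $D(t_{i-1})D(t_i)<0$ for $1\le i\le m$. We write $W(x;q,a,b)$ for this number when $D(t)=\pi(t;q,a)-\pi(t;q,b)$.
\qedef
\end{definition}

For most prime moduli no hypothesis is needed, as we show in Section~\ref{large sieve section}.

\begin{theorem}
\label{unconditional theorem}
For all but $O(Q/(\log Q)^2)$ primes $q\in(Q,2Q]$, both conclusions of Theorem~\ref{GRH theorem} hold unconditionally for every $x$ with $q(\log q)^9\le x\le q^2$.
\end{theorem}

Because the set $S$ is arbitrary, these theorems provide almost every contestant with a close rival.

\begin{cor}
\label{rival cor}
Let $q$ be a large prime that is not exceptional in Theorem~\ref{unconditional theorem}, and let $x=q^2$. For all but at most $\phi(q)/\sqrt{\log q}$ reduced classes $a$, there is a class $b$ with
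\[
W(x;q,a,b)\gg x^{1/4}/(\log x)^{14}.
\]
Under GRH, the same statement holds for every large $q$, with $x=q^3/(\log q)^{23}$ and the lower bound $x^{1/3}/(\log x)^{18}$.
\end{cor}

To obtain a power of $q$ for every modulus, any zero-free half-plane suffices. The next theorem is proved in Section~\ref{half-plane section}.

\begin{theorem}
\label{half-plane theorem}
Let $\frac12\le\Theta<1$, and suppose that no Dirichlet $L$-function has a zero with real part greater than~$\Theta$. For every $\ep>0$ and every $q$ that is sufficiently large in terms of $\ep$ and~$\Theta$,
\[
\frac1{\phi(q)^2}\sum_{a,b}W(q^2;q,a,b)\ge q^{4(1-\Theta)/5-\ep}.
\]
\end{theorem}

The hypothesis with $\Theta=\frac78$ is part of the main theorem of the recent preprint~\cite{QRH}, and it gives the lower bound $q^{1/10-\ep}$. A proof of GRH itself has been announced by Alp\"oge~\cite{alpoge}. We have not checked either work, and so we display these hypotheses wherever they are used.

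All three theorems come from one unconditional statement, established in Section~\ref{criterion proof section}. It converts an upper bound for the spread of the contestants into a lower bound for the number of lead changes.

\begin{theorem}
\label{criterion theorem}
Let $x$ be sufficiently large, write $\Lx=\log x$, and let $\sigma(x;q)$ be as in Definition~\ref{sigma def}. Suppose that the integer $q$ and the real number $R$ satisfy
\begin{equation}
\label{R conditions}
\max\big\{2\Lx^5,\ \Lx\,\sigma(x;q)\big\}\le R\le\min\bigg\{\frac x{q\Lx^2},\ \frac{\phi(q)}{\Lx^9}\bigg\}.
\end{equation}
Then for every set $S$ of at least $\phi(q)/\sqrt\Lx$ reduced residue classes modulo $q$,
\[
\frac1{(\#S)^2}\sum_{a,b\in S}W(x;q,a,b)\ge\frac x{1350\,\phi(q)R\Lx^{12}}.
\]
\end{theorem}

\begin{definition}
\label{sigma def}
Put $\bar\pi(t;q)=\phi(q)^{-1}\sum_a\pi(t;q,a)$ and $\Delta(t;q,a)=\pi(t;q,a)-\bar\pi(t;q)$. The \emph{spread} $\sigma(x;q)\ge0$ is given by
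\[
\sigma(x;q)^2=\frac1{x\phi(q)}\int_{x/2}^x\sum_a\Delta(t;q,a)^2\,dt.
\]
\qedef
\end{definition}

The idea of the proof is as follows. When there are many more contestants than available scores, many pairs of classes have the same area under their counting functions on a given short interval. Two functions with the same area must cross unless they agree. Agreement would mean that two progressions have their primes in the same positions, and a sieve argument shows that this is rare.

The restriction to $x\le q^3$ arises only because the contestants have to outnumber the scores. We can create more contestants by racing teams of residue classes, as in the ``union problem'' of Knapowski and Tur\'an. The next theorem, proved in Section~\ref{team section}, then attains the exponent $\frac12$ with a very small modulus.

\begin{theorem}
\label{team theorem}
Let $x$ be sufficiently large and let $(\log x)^3\le q\le x/2$. Choose two sets $A$ and $B$, each of $\phi(q)/2$ reduced residue classes, independently and uniformly at random. Under GRH, the expected number of sign changes up to $x$ of
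\[
\sum_{a\in A}\pi(t;q,a)-\sum_{b\in B}\pi(t;q,b)
\]
is $\gg\sqrt x/(\log x)^6$. Under the hypothesis of Theorem~\ref{half-plane theorem}, it is $\gg x^{1-\Theta}/(\log x)^8$.
\end{theorem}

Classes common to $A$ and $B$ cancel, so this is a race between two disjoint teams of equal size. If real weights are allowed, the modulus can be held fixed. Our last theorem, proved in Section~\ref{weighted section}, races a square against a weighted average of two nonsquares; the smallest example is $q=5$ with $(a,b,b')=(1,2,3)$.

\begin{theorem}
\label{weighted theorem}
Assume GRH. Fix $q$ and distinct reduced residues $a,b,b'$ such that $a$ is a square and $b,b'$ are nonsquares modulo~$q$. Let $W_\alpha(x)$ be the number of sign changes up to $x$ of
\[
\pi(t;q,a)-(1-\alpha)\pi(t;q,b)-\alpha\,\pi(t;q,b').
\]
There is a nonempty open interval $I\subset\R$ with the following properties.
\begin{itemize}
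\item For every nonempty open interval $J\subset I$, we have $\int_JW_\alpha(x)\,d\alpha\gg_{q,J}\sqrt x$ for all sufficiently large~$x$.
\item For every positive function $\omega(x)\to\infty$, there is a dense $G_\delta$ subset of $I$ whose elements $\alpha$ satisfy $W_\alpha(x)>\sqrt x/\omega(x)$ for arbitrarily large~$x$.
\end{itemize}
If LI also holds, one may take $I=\R$.
\end{theorem}

These results do not settle the problem of Knapowski and Tur\'an for a fixed unweighted race. We prove nothing new about $W(x;4,3,1)$, and Theorem~\ref{weighted theorem} says nothing about the particular weight $\alpha=0$. We also obtain no matching upper bounds, and we cannot exclude that the average~\eqref{main bound} is dominated by a minority of the pairs.

Section~\ref{forcing section} contains the combinatorial and sieve arguments behind Theorem~\ref{criterion theorem}. In Section~\ref{spread section} we bound the spread and deduce the results on two-way races. Section~\ref{small moduli section} treats teams and weights. We write $\Lx=\log x$ throughout.

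\section{Forcing a change of lead}
\label{forcing section}

This section is devoted to Theorem~\ref{criterion theorem} and uses no unproved hypothesis. Section~\ref{area section} gives our method of detecting sign changes. In Section~\ref{pattern section} we show that few progressions can have their primes in the same positions. We locate many well-behaved short pieces of progressions in Section~\ref{cell section}, and we count the resulting crossings in Section~\ref{criterion proof section}.

\subsection{Sign changes and areas}
\label{area section}

The following two observations will be used again in Section~\ref{small moduli section}.

\begin{lemma}
\label{additivity lemma}
Suppose that a real function $D$ takes a positive value and a negative value on each of $m$ closed subintervals of $[1,x]$ with disjoint interiors. Then $D$ has at least $m$ sign changes up to~$x$.
\end{lemma}

\begin{proof}
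Choose $s_1<t_1\le s_2<t_2\le\dots\le s_m<t_m$ with $D(s_i)D(t_i)<0$ for each~$i$. The values of $D$ at these points are nonzero, and at least $m$ consecutive pairs of them have opposite signs. Keeping one point from each run of equal signs gives a sequence as in Definition~\ref{W def}.
\end{proof}

\begin{lemma}
\label{area lemma}
Let $f$ and $g$ be real functions and let $t_0<\dots<t_K$. Suppose that
\[
\sum_{k=0}^Kf(t_k)=\sum_{k=0}^Kg(t_k),
\]
and that $f(t_{k+1})-f(t_k)\ne g(t_{k+1})-g(t_k)$ for some~$k$. Then $f-g$ takes a positive value and a negative value on $[t_0,t_K]$.
\end{lemma}

\begin{proof}
The numbers $f(t_k)-g(t_k)$ have sum zero and are not all equal.
\end{proof}

\subsection{Progressions with a common pattern of primes}
\label{pattern section}

We need the arithmetic form of the large sieve~\cite{MVsieve}. Suppose that a nonempty set $\cB$, contained in $K$ consecutive integers, avoids $w(\ell)$ residue classes modulo $\ell$ for each $\ell$ in some set of primes not exceeding~$z$. Then
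\begin{equation}
\label{arithmetic large sieve}
\#\cB\cdot\sum_\ell\frac{w(\ell)}{\ell-w(\ell)}\le K+z^2.
\end{equation}
We play this inequality against Gallagher's larger sieve~\cite{gallagher}. The device of applying these two sieves to the two summands of a sumset of primes is due to Elsholtz~\cite{elsholtz}.

\begin{prop}
\label{pattern prop}
Let $x$ be sufficiently large, let $q\le x$, and put $K=\lfloor\Lx^5\rfloor$. Let $m$ be an integer with $mq\ge x/2$. Suppose that $\cA\subset\{1,\dots,q\}$ and $\cB\subset\{0,\dots,K-1\}$ are such that $a+(m+k)q$ is prime for all $a\in\cA$ and $k\in\cB$. If $\#\cB\ge K/(20\Lx)$, then $\#\cA\le\Lx^2$.
\end{prop}

\begin{proof}
We may assume that $n=\#\cA$ is positive. Put $z=\sqrt K$, let $\cP$ be the set of primes in $(z/2,z]$ that do not divide $q$, and let $\nu=\#\cP$. Since $z\asymp\Lx^{5/2}$ and $q$ has $O(\Lx)$ prime factors, the prime number theorem gives $\nu\ge z/(3\log z)$.

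For $\ell\in\cP$, let $w(\ell)$ be the number of residue classes modulo $\ell$ that meet~$\cA$. The primes $a+(m+k)q$ exceed $z$, so none of them is divisible by~$\ell$. As $q$ is invertible modulo $\ell$, the set $\cB$ avoids $w(\ell)$ classes modulo~$\ell$. Hence~\eqref{arithmetic large sieve} gives
\[
\sum_{\ell\in\cP}w(\ell)\le z\cdot\frac{2K}{\#\cB}\le40\Lx z.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}
\label{reciprocal sum}
\sum_{\ell\in\cP}\frac1{w(\ell)}\ge\frac{\nu^2}{40\Lx z}\ge\frac z{360\Lx(\log z)^2}\ge2\Lx.
\end{equation}

Now count the triples $(a,a',\ell)\in\cA^2\times\cP$ with $a\ne a'$ and $\ell\mid a-a'$. Each $\ell$ occurs in at least $n^2/w(\ell)-n$ of them, again by Cauchy--Schwarz. Each pair $(a,a')$ occurs in at most $\Lx$ of them, because $0<|a-a'|<x$ and every $\ell\in\cP$ exceeds~$e$. Therefore
\[
n^2\bigg(\sum_{\ell\in\cP}\frac1{w(\ell)}-\Lx\bigg)\le n\nu.
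\]
By~\eqref{reciprocal sum}, the expression in parentheses is at least $\nu^2/(80\Lx z)$. Thus $n\le80\Lx z/\nu\le240\Lx\log z\le\Lx^2$.
\end{proof}

\subsection{Counting good cells}
\label{cell section}

For the rest of Section~\ref{forcing section} we assume the hypotheses of Theorem~\ref{criterion theorem} and write $K=\lfloor\Lx^5\rfloor$ and $\sigma=\sigma(x;q)$. The conditions~\eqref{R conditions} imply that $2K\le R$ and $Kq\le x/(2\Lx^2)$.

\begin{definition}
\label{cell def}
Represent each residue class by an integer in $[1,q]$. Let $\cJ$ be the set of integers $j$ for which the \emph{block} $(jKq,(j+1)Kq]$ is contained in $(x/2,x]$, so that $\#\cJ\le x/(Kq)$. A \emph{cell} is a pair $(a,j)\in S\times\cJ$. Its \emph{pattern} and its \emph{area} are
\begin{align*}
\cB(a,j)&=\{0\le k<K\colon a+(jK+k)q\text{ is prime}\},\\
M(a,j)&=\sum_{k=0}^K\pi\big((jK+k)q;q,a\big).
\end{align*}
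The cell is \emph{sparse} if $\#\cB(a,j)<K/(20\Lx)$, it is \emph{outlying} if $|\Delta(jKq;q,a)|>R$, and it is \emph{good} if it is neither sparse nor outlying.
\qedef
\end{definition}

Note that $\#\cB(a,j)$ is the number of primes of the class $a$ in the $j$th block. We refer to these as the primes in the cell.

\begin{prop}
\label{good cell prop}
The number of good cells is at least $\#S\cdot x/(15\phi(q)\Lx K)$.
\end{prop}

\begin{proof}
Put $P=\#S\cdot x/(\phi(q)\Lx)$. We first show that the cells contain at least $P/6$ primes in all. By Definition~\ref{sigma def}, there are points $t_1\in[x/2,5x/8]$ and $t_2\in[7x/8,x]$ at which $\sum_a\Delta(t_i;q,a)^2\le8\phi(q)\sigma^2$. Since $\phi(q)\le\#S\sqrt\Lx$, the Cauchy--Schwarz inequality gives
\[
\bigg|\sum_{a\in S}\Delta(t_i;q,a)\bigg|\le3\,\#S\cdot\Lx^{1/4}\sigma\qquad(i=1,2).
\]
No prime greater than $x/2$ divides $q$, so the prime number theorem gives $\bar\pi(t_2;q)-\bar\pi(t_1;q)\ge x/(5\phi(q)\Lx)$. Each residue class has at most $2K$ members of $(x/2,x]$ outside the blocks. The number of primes in the cells is therefore at least
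\[
\#S\bigg(\frac x{5\phi(q)\Lx}-6\Lx^{1/4}\sigma-2K\bigg)\ge\frac P6,
\]
because $6\Lx^{1/4}\sigma+2K\le2R\le2x/(q\Lx^2)$.

The sparse cells contain at most $\#S\cdot\#\cJ\cdot K/(20\Lx)\le P/20$ primes.

Next let $(a,j)$ be outlying. As $t$ runs through the block, both $\pi(t;q,a)$ and $\bar\pi(t;q)$ exceed their values at $jKq$ by an amount between $0$ and~$K$. Hence $|\Delta(t;q,a)|>R-K\ge R/2$ throughout the block. If there are $N_0$ outlying cells, it follows that $N_0Kq\cdot R^2/4\le x\phi(q)\sigma^2$. The number of primes in these cells is thus at most
\[
N_0K\le\frac{4x\phi(q)}{q\Lx^2}\le\frac{4x\,\#S}{q\Lx^{3/2}}\le\frac P{20}.
\]

At least $P/6-P/10=P/15$ primes remain in good cells, and each cell contains at most $K$ primes.
\end{proof}

\subsection{Derivation of the lower bound}
\label{criterion proof section}

It remains to apply the pigeonhole principle to the areas.

\begin{proof}[Proof of Theorem~\ref{criterion theorem}]
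Let $N$ be the number of good cells. The area of a good cell $(a,j)$ is an integer satisfying
\[
(K+1)\big(\bar\pi(jKq;q)-R\big)\le M(a,j)\le(K+1)\big(\bar\pi(jKq;q)+R+K\big).
\]
For each $j$ it therefore takes at most $(K+1)(2R+K)+1\le3KR$ values. Consequently the pair $(j,M(a,j))$ takes at most $3xR/q$ values on the good cells. By the Cauchy--Schwarz inequality, there are at least $N^2q/(3xR)$ triples $(a,b,j)$ such that $(a,j)$ and $(b,j)$ are good and have the same area.

Proposition~\ref{pattern prop}, applied with $m=jK$, shows that a good cell shares its pattern with at most $\Lx^2$ cells of the same block, itself included. Thus at most $N\Lx^2$ of our triples have $\cB(a,j)=\cB(b,j)$. By Proposition~\ref{good cell prop} and~\eqref{R conditions},
\[
\frac{Nq}{3xR}\ge\frac{\#S}{45\Lx KR}\ge\frac{\phi(q)}{45\Lx^{13/2}R}\ge\frac{\Lx^{5/2}}{45}\ge2\Lx^2.
\]
Hence at least $N^2q/(6xR)$ triples have equal areas and different patterns.

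Fix such a triple and put $t_k=(jK+k)q$. The increment $\pi(t_{k+1};q,a)-\pi(t_k;q,a)$ equals $1$ if $k\in\cB(a,j)$ and $0$ otherwise, and similarly for~$b$. By Lemma~\ref{area lemma}, the function $\pi(t;q,a)-\pi(t;q,b)$ takes both signs on the closure of the $j$th block. Lemma~\ref{additivity lemma} and Proposition~\ref{good cell prop} now give
\[
\sum_{a,b\in S}W(x;q,a,b)\ge\frac{N^2q}{6xR}\ge\frac{(\#S)^2xq}{1350\,\phi(q)^2\Lx^2K^2R}\ge\frac{(\#S)^2x}{1350\,\phi(q)R\Lx^{12}}.\qedhere
\]
\end{proof}

\section{Analysis of the spread $\sigma(x;q)$}
\label{spread section}

We now bound $\sigma(x;q)$ by standard methods: with GRH in Section~\ref{GRH section}, with the large sieve in Section~\ref{large sieve section}, and with a zero-density estimate in Section~\ref{half-plane section}. Write $\pi(t,\chi)=\sum_{p\le t}\chi(p)$, and let $\chisum$ denote a sum over the nonprincipal characters modulo~$q$. Each argument starts from the orthogonality relation
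\begin{equation}
\label{parseval}
\sum_a\Delta(t;q,a)^2=\frac1{\phi(q)}\chisum|\pi(t,\chi)|^2.
\end{equation}

\subsection{Every modulus, under GRH}
\label{GRH section}

We first record what Theorem~\ref{criterion theorem} gives when the spread has square-root size.

\begin{lemma}
\label{square root lemma}
Let $C\ge1$, let $q$ be sufficiently large in terms of $C$, and let $q(\log q)^9\le x\le q^3/(\log q)^{23}$. If
\begin{equation}
\label{square root spread}
\sigma(x;q)\le C\Lx\sqrt{x/\phi(q)},
\end{equation}
then both conclusions of Theorem~\ref{GRH theorem} hold, with implied constant $1/(1350C)$.
\end{lemma}

\begin{proof}
Take $R=C\Lx^2\sqrt{x/\phi(q)}$, so that $R\ge\Lx\sigma(x;q)$. We have $\log q\le\Lx\le3\log q$ and $q/\phi(q)\ll\log\Lx$. The lower bound for $x$ gives
\[
R\gg\Lx^{13/2}\qquad\text{and}\qquad\frac{Rq\Lx^2}x\ll C\sqrt{\frac{\log\Lx}\Lx},
\]
while the upper bound for $x$ gives $R\Lx^9/\phi(q)\ll C(\log\Lx)^{3/2}\Lx^{-1/2}$. Thus~\eqref{R conditions} holds for large~$q$. Since $\#S\ge\phi(q)/\sqrt{\log q}\ge\phi(q)/\sqrt\Lx$, Theorem~\ref{criterion theorem} applies.
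\end{proof}

\begin{proof}[Proof of Theorem~\ref{GRH theorem}]
Under GRH, every nonprincipal character modulo $q$ satisfies
\begin{equation}
\label{GRH bound}
\pi(t,\chi)\ll\sqrt t\log(qt)\qquad(t\ge2)
\end{equation}
by~\cite[Theorem~13.7]{MV}. Together with~\eqref{parseval}, this gives~\eqref{square root spread} with an absolute constant~$C$.
\end{proof}

\subsection{Almost all prime moduli}
\label{large sieve section}

For $x\le q^2$, the large sieve is as strong on average as~\eqref{GRH bound}.

\begin{proof}[Proof of Theorem~\ref{unconditional theorem}]
We may assume that $Q$ is large. Every nonprincipal character to a prime modulus is primitive, so the multiplicative large sieve~\cite[Theorem~7.13]{IK} gives
\[
\sum_{\substack{Q<q\le2Q\\q\text{ prime}}}\ \chisum|\pi(t,\chi)|^2\le(t+4Q^2)\pi(t).
\]
Put
\[
H(q)=\int_Q^{4Q^2}\chisum|\pi(t,\chi)|^2\,\frac{dt}{t^2}.
\]
The sum of $H(q)$ over the primes $q\in(Q,2Q]$ is then
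\[
\ll Q^2\int_Q^{4Q^2}\frac{dt}{t\log t}\ll Q^2.
\]
Hence $H(q)\le Q(\log Q)^2$ for all but $O(Q/(\log Q)^2)$ of these primes. For such $q$ and every $x$ with $2Q\le x\le q^2$, equation~\eqref{parseval} yields
\[
\sigma(x;q)^2\le\frac{xH(q)}{\phi(q)^2}\ll\frac{x\Lx^2}{\phi(q)}.
\]
Lemma~\ref{square root lemma} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rival cor}]
Let $c$ be the implied constant in the relevant theorem. Let $S$ be the set of classes $a$ such that $W(x;q,a,b)<c\Lx^{-14}\sqrt{x/\phi(q)}$ for every~$b$. The average over $a,b\in S$ violates the conclusion of that theorem unless $\#S<\phi(q)/\sqrt{\log q}$. It remains to note that $\sqrt{x/\phi(q)}\ge x^{1/4}$ when $x=q^2$, and that $\sqrt{x/\phi(q)}\ge x^{1/3}(\log q)^{-23/6}$ when $x=q^3/(\log q)^{23}$.
\end{proof}

\subsection{Every modulus, given a zero-free half-plane}
\label{half-plane section}

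Let $\varrho=\beta+i\gamma$ denote a zero of $L(s,\chi)$ with $0<\beta<1$, counted with multiplicity. We use the standard fact that $O(\log(q(|T|+2)))$ such zeros have $|\gamma-T|\le1$.

\begin{lemma}
\label{zero sum lemma}
If $\chi$ is a nonprincipal character modulo $q\le x$ and $2\le t\le x$, then
\[
\pi(t,\chi)\ll\sqrt x+\Lx\sum_{\substack{\beta\ge1/2\\|\gamma|\le x}}\frac{x^\beta}{1+|\gamma|}.
\]
In particular, $\pi(t,\chi)\ll x^\Theta\Lx^3$ under the hypothesis of Theorem~\ref{half-plane theorem}.
\end{lemma}

\begin{proof}
The truncated explicit formula~\cite[Section~5.9]{IK} for $\psi(t,\chi)=\sum_{n\le t}\chi(n)\Lambda(n)$ gives
\[
\psi(t,\chi)=-\sum_{|\gamma|\le t}\frac{t^\varrho-1}\varrho+O(\Lx^2).
\]
Each summand is $\ll\Lx x^\beta/(1+|\gamma|)$. By the symmetry $\varrho\mapsto1-\bar\varrho$, these upper bounds sum to at most twice their sum over $\beta\ge\frac12$. Higher prime powers contribute $O(\sqrt x)$. The resulting bound for $\sum_{p\le t}\chi(p)\log p$ is uniform in $t\le x$, so it passes to $\pi(t,\chi)$ by partial summation. The last assertion follows from $\sum_{|\gamma|\le x}(1+|\gamma|)^{-1}\ll\Lx^2$.
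\end{proof}

\begin{proof}[Proof of Theorem~\ref{half-plane theorem}]
Put $x=q^2$; we may assume that $\ep<1-\Theta$. Let $N_q(\kappa,T)$ be the total number of zeros with $\beta\ge\kappa$ and $|\gamma|\le T$ of the $L$-functions modulo~$q$. Apply the Cauchy--Schwarz inequality in Lemma~\ref{zero sum lemma}, then split $|\gamma|$ dyadically and split $\beta$ into intervals of length $1/\Lx$. For $2\le t\le x$ this gives
\begin{equation}
\label{density reduction}
\chisum|\pi(t,\chi)|^2\ll qx+\Lx^6\sup_{\substack{1/2\le\kappa\le\Theta\\1\le T\le x}}\frac{x^{2\kappa}N_q(\kappa,T)}T.
\end{equation}

Huxley's density theorem~\cite{huxley} states that $N_q(\kappa,T)\ll_\eta(qT)^{12(1-\kappa)/5+\eta}$ for every $\eta>0$. We use it when $12(1-\kappa)/5\le1$, and otherwise we use the trivial bound $N_q(\kappa,T)\ll qT\Lx$. In both cases
\[
\frac{N_q(\kappa,T)}T\ll_\ep q^{12(1-\kappa)/5+\ep/4}.
\]
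The exponent $4\kappa+12(1-\kappa)/5=4-8(1-\kappa)/5$ increases with $\kappa$ and exceeds~$3$. The right-hand side of~\eqref{density reduction} is therefore $\ll_\ep\Lx^6q^{4-8(1-\Theta)/5+\ep/4}$, and~\eqref{parseval} gives
\[
\sigma(x;q)\ll_\ep q^{1-4(1-\Theta)/5+\ep/4}.
\]
Thus $R=q^{1-4(1-\Theta)/5+\ep/2}$ satisfies~\eqref{R conditions} for large $q$, its exponent being strictly between $0$ and~$1$. By Theorem~\ref{criterion theorem}, the average of $W(q^2;q,a,b)$ is $\gg q/(R\Lx^{12})$, which exceeds $q^{4(1-\Theta)/5-\ep}$ for large~$q$.
\end{proof}

\begin{remark}
Chen, Gupta, and Li~\cite{CGL} have replaced Huxley's exponent $\frac{12}5$ by $\frac73$. With their estimate, the same proof gives $\frac56$ in place of $\frac45$ in Theorem~\ref{half-plane theorem}.
\end{remark}

\section{Races to small moduli}
\label{small moduli section}

When $q$ is much smaller than $x^{1/3}$, there are too few residue classes for the pigeonhole argument. In Section~\ref{team section} we use teams as contestants instead. Sections~\ref{recurrence section} and~\ref{weighted section} deal with a fixed modulus, where a continuous weight takes the place of the many contestants.

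\subsection{Racing teams of residue classes}
\label{team section}

No sieve is needed here, since two random teams are very unlikely to collect the same primes from a block.

\begin{proof}[Proof of Theorem~\ref{team theorem}]
Put $h=\lceil100\Lx^2\rceil$, so that $h\le q$. Let $U\in[h,x]$ be an upper bound for $|\pi(t,\chi)|$ over all $t\le x$ and all nonprincipal $\chi$ modulo~$q$. By~\eqref{GRH bound} and Lemma~\ref{zero sum lemma}, we may take $U\ll\sqrt x\Lx$ or $U\ll x^\Theta\Lx^3$ under the respective hypotheses. It suffices to show that the expected number of sign changes is $\gg x/(U\Lx^5)$.

The blocks $(jh,(j+1)h]\subset(x/2,x]$ contain at least $x/(3\Lx)$ primes in all. Call a block \emph{rich} if it contains at least $h/(10\Lx)$ primes. The other blocks contain at most $x/(10\Lx)$ primes, so at least $x/(5h\Lx)$ blocks are rich.

Fix a rich block, and write $\pi(t;A)=\sum_{a\in A}\pi(t;q,a)$ and $\Delta_a=\Delta(jh;q,a)$. Let $\lambda\ge0$ be the probability that $A$ contains two specified distinct classes. Since $\sum_a\Delta_a=0$, equation~\eqref{parseval} shows that the expectation of $\big(\sum_{a\in A}\Delta_a\big)^2$ is
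\[
\Big(\frac12-\lambda\Big)\sum_a\Delta_a^2\le\frac{U^2}2.
\]
With probability at least $\frac12$, therefore, $\pi(jh;A)$ lies within $U$ of $\frac12\phi(q)\bar\pi(jh;q)$. In that event the area $\sum_{k=0}^h\pi(jh+k;A)$ belongs to a fixed set of at most $(h+1)(2U+h)+1\le4hU$ integers. By the Cauchy--Schwarz inequality, $A$ and $B$ have the same area with probability at least $1/(16hU)$.

The block contains $m\ge10\Lx$ primes, and they lie in $m$ distinct reduced classes because $h\le q\le x/2$. Given $A$, the probability that $B$ contains exactly the same ones among these $m$ classes is at most
\[
2^{\phi(q)-m}\binom{\phi(q)}{\phi(q)/2}^{-1}\le(\phi(q)+1)2^{-m}\le x^{-5}.
\]
By Lemma~\ref{area lemma}, the function $\pi(t;A)-\pi(t;B)$ takes both signs on the closure of the block with probability at least $1/(16hU)-x^{-5}\ge1/(32hU)$. Summing over the rich blocks and using Lemma~\ref{additivity lemma}, we find that the expected number of sign changes is at least $x/(160h^2U\Lx)\gg x/(U\Lx^5)$.
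\end{proof}

\subsection{Recurrence of the normalized race}
\label{recurrence section}

From now on we assume GRH and fix $q,a,b,b'$ as in Theorem~\ref{weighted theorem}; implied constants may depend on~$q$. We use almost periodicity to reproduce, at large $t$, behavior observed at small $t$, a method that Kaczorowski~\cite{kacz} applied to the Shanks--R\'enyi problem.

\begin{definition}
\label{F def}
Put $u(t)=\pi(t;q,a)-\pi(t;q,b)$ and $v(t)=\pi(t;q,b')-\pi(t;q,b)$, and let
\[
Z(t)=\frac{\phi(q)\log t}{\sqrt t}\big(u(t),v(t)\big).
\]
Let $\rho(q)$ be the number of square roots of $1$ modulo~$q$. Define the $\R^2$-valued trigonometric polynomial
\[
F_T(y)=(-\rho(q),0)-\chisum\big(\bar\chi(a)-\bar\chi(b),\ \bar\chi(b')-\bar\chi(b)\big)\sum_{\substack{|\gamma|\le T\\L(1/2+i\gamma,\chi)=0}}\frac{e^{i\gamma y}}{\frac12+i\gamma},
\]
and put $F(y)=\lim_{T\to\infty}F_T(y)$ for $y\ge1$. A point $z\in\R^2$ is \emph{attained} if $\{y\ge1\colon|F(y)-z|<\eta\}$ has positive measure for every $\eta>0$.
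\qedef
\end{definition}

The limit exists by the explicit formula~\cite[Theorem~12.10]{MV}. For a primitive nonprincipal character $\chi$ and $t>1$, that formula reads
\begin{equation}
\label{explicit formula}
\psi(t,\chi)=-\sqrt t\lim_{T\to\infty}\sum_{|\gamma|\le T}\frac{t^{i\gamma}}{\frac12+i\gamma}-\frac12\log(t-1)-\frac{\chi(-1)}2\log(t+1)+C(\chi),
\end{equation}
where $C(\chi)$ is a constant and a term $n=t$ on the left is counted with weight~$\frac12$. Combining it with~\cite[Lemma~2.1]{RS}, as in~\cite[Section~2.1]{FM}, gives
\begin{equation}
\label{Z and F}
Z(t)=F(\log t)+O(1/\log t).
\end{equation}

\begin{lemma}
\label{recurrence lemma}
Let $z$ be attained and let $\eta>0$. There are constants $c,C>0$ such that, for all sufficiently large $x$, the set $\{t\in[x/C,x/2]\colon|Z(t)-z|<3\eta\}$ has measure at least~$cx$.
\end{lemma}

\begin{proof}
The function $k(y)=8y^{-2}\sin^2(y/2)$ is nonnegative and is at least $1$ on $[0,1]$, and $\int k(y)e^{i\xi y}\,dy$ vanishes for $|\xi|\ge1$. For each $\chi$, all $T'>T\ge2$, and all real $Y$, it follows that
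\[
\int_Y^{Y+1}\bigg|\sum_{T<|\gamma|\le T'}\frac{e^{i\gamma y}}{\frac12+i\gamma}\bigg|^2dy\ll\sum_{\substack{|\gamma|,|\gamma'|>T\\|\gamma-\gamma'|\le1}}\frac1{|\gamma\gamma'|}\ll\frac{(\log T)^2}T.
\]
By Fatou's lemma, $\int_Y^{Y+1}|F-F_T|^2\,dy\ll(\log T)^2/T$ uniformly for $Y\ge1$.

Since $z$ is attained, there is a set $\cY\subset[Y_0,Y_0+1]$, with $Y_0\ge1$ and with measure $\mu>0$, on which $|F-z|<\eta$. Fix $T$ so large that $\int_Y^{Y+1}|F-F_T|^2\,dy\le\eta^2\mu/100$ for all $Y\ge1$. A trigonometric polynomial is almost periodic in the sense of Bohr. Hence there is an $H>0$ such that every interval of length $H$ contains a number $\tau$ with
\[
\sup_y|F_T(y+\tau)-F_T(y)|\le\eta/10.
\]
For any such $\tau\ge0$, the triangle inequality shows that $F(y+\tau)-F(y)$ has norm at most $3\eta\sqrt\mu/10$ in $L^2(\cY)$. By Chebyshev's inequality, $|F-z|<2\eta$ on a subset of $\cY+\tau$ of measure at least $\mu/2$.

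Given large $x$, choose $\tau$ so that $Y_0+1+\tau$ lies in $[\log(x/2)-H,\log(x/2)]$. The substitution $t=e^y$ and equation~\eqref{Z and F} give the lemma with $C=2e^{H+1}$ and $c=\mu/(2C)$.
\end{proof}

The next lemma is where we use Chebyshev's bias, in the form of the term $-\rho(q)$ in~$F$.

\begin{lemma}
\label{interval lemma}
There is a nonempty open interval $I$ such that every $\alpha\in I$ equals $z_1/z_2$ for some attained point $(z_1,z_2)$ with $z_2\ne0$. Under LI, one may take $I=\R$.
\end{lemma}

\begin{proof}
Fix a prime $p\ge5$ with $p\equiv b'\pmod q$. If $\chi$ is induced by the primitive character $\chi^*$, then $\psi(t,\chi)-\psi(t,\chi^*)$ is constant on $(p-1,p+1)$. By~\eqref{explicit formula}, for $0<|t-p|<1$ we therefore have
\[
\sqrt t\,F(\log t)=\big({-}\rho(q)\sqrt t+G_1(t),\ G_2(t)\big),
\]
where on each side of $p$ the functions $G_1$ and $G_2$ are linear combinations of $1$, $\log(t-1)$, and $\log(t+1)$. At $t=p$ the function $G_2$ jumps by
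\[
\chisum\big(\bar\chi(b')-\bar\chi(b)\big)\chi(p)\log p=\phi(q)\log p.
\]
Hence there is an open interval, on one side of $p$, on which $G_2$ does not vanish. On that interval $F(\log t)$ is continuous, so all of its values are attained.

The ratio $(-\rho(q)\sqrt t+G_1(t))/G_2(t)$ is continuous there. It is not constant, for otherwise the derivative of $\sqrt t$ would be a rational function. Its range thus contains an open interval~$I$.

Finally, assume LI. We have $\phi(q)\ge4$, since $\phi(q)$ is even and at least~$3$. Rubinstein and Sarnak~\cite{RS} showed that the normalized error terms of fewer than $\phi(q)$ residue classes have a joint limiting logarithmic distribution with a real-analytic density. In particular, $Z(t)$ lies in any given open disk for a set of $t$ of positive logarithmic density. By~\eqref{Z and F}, every point of $\R^2$ is attained.
\end{proof}

\subsection{Weighted races to a fixed modulus}
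\label{weighted section}

The weighted race of Theorem~\ref{weighted theorem} is $D_\alpha(t)=u(t)-\alpha v(t)$. We count its sign changes by integrating over the level $\alpha$, in the manner of Banach's formula for the variation of a function~\cite{banach}.

\begin{proof}[Proof of Theorem~\ref{weighted theorem}]
Let $I$ be given by Lemma~\ref{interval lemma}, and let $J\subset I$ be a nonempty open interval. Choose an attained point $z$ with $z_2\ne0$ and $z_1/z_2\in J$. Choose $\eta>0$ so that every point $(w_1,w_2)$ within $4\eta$ of $z$ has $w_2\ne0$ and $w_1/w_2\in J$. Let $c$ and $C$ be as in Lemma~\ref{recurrence lemma}. Implied constants may now depend on~$J$.

Put $h=x^{2/5}$. The prime number theorem for a fixed progression holds in almost all intervals of this length; see~\cite{prachar} under GRH, or~\cite{kouk} unconditionally. In particular,
\begin{equation}
\label{short intervals}
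\pi(t+h;q,a)-\pi(t;q,a)\ge\frac h{2\phi(q)\Lx}
\end{equation}
for all $t\in[x/C,x/2]$ outside a set of measure $o(x)$. For large $x$ there is therefore a set $\cT\subset[x/C,x/2]$, of measure at least $cx/2$, on which~\eqref{short intervals} holds and $|Z(t)-z|<3\eta$.

Let $\cP$ be the set of primes $p\equiv a\pmod q$ lying in $(t,t+h]$ for some $t\in\cT$. When~\eqref{short intervals} is integrated over $\cT$, each prime contributes at most $h$ to the left-hand side. Hence $\#\cP\gg x/\Lx$.

Take $p\in\cP$ and a corresponding $t\in\cT$. For $s=p-1$ and $s=p$, we have $(u(s),v(s))=(u(t),v(t))+O(h)$. Since $h\Lx/\sqrt x\to0$, both points
\[
\frac{\phi(q)\log t}{\sqrt t}\big(u(s),v(s)\big)
\]
lie within $4\eta$ of $z$ when $x$ is large. Also $u(p-1)=u(p)-1$ and $v(p-1)=v(p)$. It follows that $0<|v(p)|\ll\sqrt x/\Lx$, and that the numbers $(u(p)-1)/v(p)$ and $u(p)/v(p)$ both lie in~$J$. For every $\alpha$ strictly between them we have $D_\alpha(p-1)D_\alpha(p)<0$.

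The condition $W_\alpha(x)\ge m$ is witnessed by finitely many strict inequalities, so $W_\alpha(x)$ is lower semicontinuous in $\alpha$ and hence measurable. Lemma~\ref{additivity lemma}, applied to the intervals $[p-1,p]$, gives
\[
\int_JW_\alpha(x)\,d\alpha\ge\sum_{p\in\cP}\frac1{|v(p)|}\gg\frac x\Lx\cdot\frac\Lx{\sqrt x}=\sqrt x.
\]
This is the first assertion.

For the second, let $O_n$ be the set of $\alpha\in I$ such that $W_\alpha(x)>\sqrt x/\omega(x)$ for some $x>n$. The set $O_n$ is open by lower semicontinuity. By the first assertion it meets every bounded nonempty open interval $J\subset I$, so it is dense in~$I$. The Baire category theorem shows that $\bigcap_nO_n$ is a dense $G_\delta$ subset of $I$, and its elements have the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alpoge}
L.~Alp\"oge, untitled note, 20 November 2026, \url{https://alpo.ge/remark.pdf}.

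\bibitem{banach}
S.~Banach, \emph{Sur les lignes rectifiables et les surfaces dont l'aire est finie}, Fund. Math. \textbf{7} (1925), 225--236.

\bibitem{CGL}
B.~Chen, V.~Gupta, and Y.~C. Li, \emph{Large value estimates for Dirichlet polynomials with characters and zero density of Dirichlet $L$-functions}, arXiv:2507.08296.

\bibitem{elsholtz}
C.~Elsholtz, \emph{The inverse Goldbach problem}, Mathematika \textbf{48} (2001), 151--158.

\bibitem{feller}
W.~Feller, \emph{An introduction to probability theory and its applications}, vol.~I, 3rd ed., Wiley, 1968.

\bibitem{FM}
D.~Fiorilli and G.~Martin, \emph{Inequities in the Shanks--R\'enyi prime number race: an asymptotic formula for the densities}, J. Reine Angew. Math. \textbf{676} (2013), 121--212.

\bibitem{gallagher}
P.~X. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem{GKPR}
M.~Grze\'skowiak, J.~Kaczorowski, {\L}.~Pa\'nkowski, and M.~Radziejewski, \emph{On the sign changes of $\psi(x)-x$}, arXiv:2408.10399.

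\bibitem{list}
A.~Hamieh, H.~Kadiri, G.~Martin, and N.~Ng, \emph{Comparative prime number theory problem list}, arXiv:2407.03530.

\bibitem{huxley}
M.~N. Huxley, \emph{Large values of Dirichlet polynomials, III}, Acta Arith. \textbf{26} (1975), 435--444.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, 2004.

\bibitem{kacz}
J.~Kaczorowski, \emph{A contribution to the Shanks--R\'enyi race problem}, Quart. J. Math. Oxford (2) \textbf{44} (1993), 451--458.

\bibitem{KT}
S.~Knapowski and P.~Tur\'an, \emph{Comparative prime-number theory, I}, Acta Math. Acad. Sci. Hungar. \textbf{13} (1962), 299--314.

\bibitem{kouk}
D.~Koukoulopoulos, \emph{Primes in short arithmetic progressions}, Int. J. Number Theory \textbf{11} (2015), 1499--1521.

\bibitem{MS}
G.~Martin and J.~Scarfy, \emph{Comparative prime number theory: a survey}, arXiv:1202.3408.

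\bibitem{MVsieve}
H.~L. Montgomery and R.~C. Vaughan, \emph{The large sieve}, Mathematika \textbf{20} (1973), 119--134.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative number theory I: Classical theory}, Cambridge University Press, 2007.

\bibitem{QRH}
OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$}, preprint, 30 September 2026, \url{https://github.com/openai/math}.

\bibitem{prachar}
K.~Prachar, \emph{Generalisation of a theorem of A.~Selberg on primes in short intervals}, Topics in number theory (Debrecen, 1974), Colloq. Math. Soc. J\'anos Bolyai, vol.~13, North-Holland, 1976, 267--280.

\bibitem{RS}
M.~Rubinstein and P.~Sarnak, \emph{Chebyshev's bias}, Experiment. Math. \textbf{3} (1994), 173--197.

\bibitem{SP}
J.-C. Schlage-Puchta, \emph{Sign changes of $\pi(x,q,1)-\pi(x,q,a)$}, Acta Math. Hungar. \textbf{102} (2004), 305--320.

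\end{thebibliography}

\end{document}
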